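# A short proof of the Wei–Chen–Zhang theorem on ternary constant-weight codes in the ℓ₁-metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei, Chen and Zhang determined the maximum size of a ternary code of ℓ₁-weight $w$ and ℓ₁-distance $2w-2$ for all sufficiently large lengths. They also determined when an optimal code can be balanced. Their proof uses five separate constructions based on modular Golomb rulers. We prove the full theorem with one construction, which rests on a counting identity and an elementary exchange lemma. We also show that when no optimal code is balanced, some optimal code misses only one pair of positions.

## 1. Introduction

Fix $w\ge4$, and put $k=w-1$ and $V=\{1,\dots,n\}$. A *code* is a set $C\subseteq\{0,1,2\}^V$ in which every word has coordinate sum $w$ and distinct words have ℓ₁-distance at least $2w-2$. The maximum size of a code is $A_3(n,2w-2,w)$, and a code of this size is *optimal*.

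A pair of positions is *covered* if it lies in the support of some word. A code is *balanced* if every pair is covered exactly once.

Define integers $M$ and $\ell$ by

$$
\binom n2+kn=M\binom w2+\ell,\qquad 0\le \ell<\binom w2. \tag{1}
$$

Call $n$ *exceptional* if $n\equiv1\pmod k$ and $k\nmid\ell$.

**Theorem 1** (Wei, Chen and Zhang [6] for $w\ge5$). *For all sufficiently large $n$,*

$$
A_3(n,2w-2,w)=M=\left\lfloor\frac{n\,(n-1-(w-1)(w-2))}{w(w-1)}\right\rfloor+n,
$$

*and a balanced optimal code exists if and only if $n$ is not exceptional.*

The exception is the same as in [6]. Indeed, $2\ell$ is the remainder of $n(n-1)-n(w-1)(w-2)$ modulo $w(w-1)$. If $n\equiv1\pmod k$, then $k\mid2\ell$. In that case $k\nmid\ell$ says that this remainder is an odd multiple of $w-1$, which forces $w$ to be odd.

### Previous work

Chen, Ma and Zhang [3] treated weights three and four. For general $w$ they proved the upper bound and showed that it is attained for large $n$ in four residue classes modulo $w(w-1)$. Their method is to construct first the words that contain a 2. The binary words then come from a standard decomposition theorem.

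**Theorem 2** (Gustavsson [5]; for a published proof see [2, Theorem 1.2]). *For each $w$ there are $\varepsilon>0$ and $n_0$ with the following property. Let $G$ be a graph on $n\ge n_0$ vertices with minimum degree at least $(1-\varepsilon)n$. If $w-1$ divides every degree and $\binom w2$ divides the number of edges $e(G)$, then the edges of $G$ can be partitioned into copies of $K_w$.*

This is the only result we use without proof. Both [3] and [6] also rely on it, in the stronger form due to Alon, Caro and Yuster [1].

Theorem 2 says nothing about the words that contain a 2. Constructing them for every large $n$ is the problem left open in [3] and solved in [6], which is the only previous proof of Theorem 1 that I know. That proof uses five constructions, all based on modular Golomb rulers:

- two for $n\equiv1\pmod k$;
- two for $n\equiv0\pmod k$, one of which has six classes of words;
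- one for the other residues, combining two cyclic families, an auxiliary array and a repair algorithm.

### What is new

We replace all five constructions by one. After fixing a bounded number of sets, we grow all the remaining supports of words containing a 2 from single points, using Lemma 3. The lemma allows irregular prescribed degrees, so the residue of $n$ does not affect the procedure. No Golomb rulers, cyclic families or arrays are needed. A single identity gives the upper bound, the divisibility of the edge count and the size of the final code.

The method also gives a new sharp statement, Proposition 4: for large exceptional $n$, the least number of pairs left uncovered by an optimal code is exactly one. The codes in [6] leave $(w-1)/2$ pairs uncovered.

The idea of exchanging with a distant edge goes back to the work of Erdős and Sachs [4] on graphs of large girth. In [6, Section V], exchanges are used to repair a bounded number of words after the others have been built algebraically. The point here is that exchanges alone suffice. From [6] we keep the splitting $\ell=ak+b$ and the degree congruence in Section 4, and the double count in Section 5.

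## 2. A counting identity

A family of sets is *linear* if any two of its members share at most one point. For words $c,c'$ of weight $w$,

$$
\|c-c'\|_1=2w-2\sum_x\min(c_x,c'_x).
$$

So a set of such words is a code if and only if its supports form a linear family and no position carries a 2 in two different words.

Let $C$ be a code. Let $t_c$ be the number of 2s in the word $c$, let $L$ be the number of uncovered pairs, and let $U$ be the number of positions that carry a 2 in no word. The support of $c$ has size $w-t_c$, so

$$
\binom n2=L+\sum_{c\in C}\binom{w-t_c}2,\qquad n=U+\sum_{c\in C}t_c .
$$

Add $k$ times the second equation to the first. Since $\binom{w-t}2+kt=\binom w2+\binom t2$, we get

$$
\binom n2+kn=|C|\binom w2+L+kU+\sum_{c\in C}\binom{t_c}2. \tag{2}
$$

Comparing with (1) gives the upper bound $|C|\le M$.

## 3. The exchange lemma

The *degree* $\deg x$ of a point $x$ in a family is the number of members containing $x$.

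**Lemma 3.** *Let $R_1,\dots,R_m$ be a linear family of nonempty subsets of $V$. Suppose integers $s_i$ (target sizes) and $r(x)$ (target degrees) satisfy*

$$
|R_i|\le s_i\le D,\qquad \deg x\le r(x)\le D,\qquad \sum_i s_i=\sum_{x\in V} r(x).
$$

*Suppose also that $|R_i|<s_i$ for more than $D^4$ indices $i$. Then there is a linear family of sets $B_i\supseteq R_i$ in $V$ with $|B_i|=s_i$, in which every point $x$ has degree $r(x)$.*

*Proof.* Among all linear families of sets $B_i\supseteq R_i$ in which no size or degree exceeds its target, choose one that maximizes $\sum_i|B_i|=\sum_x\deg x$. If this sum equals $\sum_i s_i$, all targets are met. Otherwise there are an index $i$ with $|B_i|<s_i$ and a point $x$ with $\deg x<r(x)$. We allow $x\in B_i$.

Put $X=B_i\cup\{x\}$, and let $Y$ be the union of $X$ and all members that meet $X$. Then $|X|\le D$ and $|Y|\le D^3$, so at most $D^4$ members meet $Y$. Hence some index $j$ with $|R_j|<s_j$ has $B_j\cap Y=\varnothing$. Thus $B_j$ is disjoint from $X$, and no member meets both $B_j$ and $X$. Change the family as follows.

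- If $|B_j|<s_j$, add $x$ to $B_j$.
- Otherwise choose $y\in B_j\setminus R_j$, move $y$ from $B_j$ to $B_i$, and then add $x$ to $B_j$.

Each pair created inside a member joins a point of $X$ to a point of the old $B_j$, so it lay in no member before. No pair is created twice, because the new pairs in $B_i$ contain $y$ and those in $B_j$ do not. The family is therefore still linear.

The degree of $x$ has risen by one, all other degrees are unchanged, and no target is exceeded. This contradicts maximality. ∎

## 4. The construction

Let $n$ be large, and write $\ell=ak+b$ with $0\le b<k$. Note that $0\le a,b<w$. We construct a code of size $M$ that is balanced unless $n$ is exceptional. In (2), we will make $U=a$ and $L+\sum_c\binom{t_c}2=b$.

**Step 1: account for the remainder.** Choose disjoint sets $Z_1,\dots,Z_b\subseteq V$ as follows.

- If $n\not\equiv1\pmod k$, each $Z_i$ has size $w-2$. On it we place a word with two 2s and $w-4$ ones.
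- If $n\equiv1\pmod k$, each $Z_i$ is a *hole*, meaning a pair that will stay uncovered.

Let $Z=\bigcup_i Z_i$. Put $z(x)=|Z_i|-1$ for $x\in Z_i$, and $z(x)=0$ for $x\notin Z$. Since $|Z_i|\in\{k-1,2\}$,

$$
\sum_x z(x)=\sum_i|Z_i|\,(|Z_i|-1)\equiv 2b\pmod k .
$$

Obtain $W$ from $V$ by deleting the positions that now carry a 2, together with $a$ points outside $Z$. Then $|W|\ge n-a-2b$. Each point of $W$ will carry the single 2 of a new word.

**Step 2: choose the degrees.** Let $d(x)$ be the solution of

$$
d(x)\equiv 1-n+z(x)\pmod k \tag{3}
$$

that lies in $\{1,\dots,k\}$ if $x\in W$, and in $\{0,\dots,k-1\}$ if $x\notin W$. Doubling (1) gives $n(n-1)\equiv2\ell\equiv2b\pmod k$. Hence

$$
\sum_x d(x)\equiv n(1-n)+2b\equiv0\pmod k .
$$

We also have

$$
\sum_x d(x)\le k|W|. \tag{4}
$$

Indeed, if $n\equiv1\pmod k$, then $Z\subseteq W$, so $d$ vanishes outside $W$ and (4) follows. Otherwise $d\le k-1$ outside $Z$. The sum is then at most $(k-1)n+|Z|$, which is less than $k(n-a-2b)$ for large $n$ because $|Z|<w^2$.

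Now increase $d$ by $k$ at any $|W|-\frac1k\sum_x d(x)$ distinct points. Then (3) still holds, and

$$
\sum_x d(x)=k|W|,\qquad 0\le d\le2k,\qquad d\ge1\text{ on }W .
$$

**Step 3: grow the supports.** The sets $Z_i$ and the singletons $\{v\}$, $v\in W$, form a linear family. Give each $Z_i$ its present size as target, and give each singleton target size $k$. Give $x$ target degree $d(x)+1$ if $x\in Z$, and $d(x)$ otherwise.

Lemma 3 applies with $D=2w$: both target sums equal $|Z|+k|W|$, and $|W|>D^4$ for large $n$. We obtain $k$-sets $B_v\ni v$, for $v\in W$, which together with the $Z_i$ form a linear family. Each point $x$ lies in exactly $d(x)$ of the sets $B_v$.

On each $B_v$, place the word with a 2 at $v$ and ones at the other $k-1$ points. These words and those from Step 1 form a code $C_0$ with $U=a$.

**Step 4: add the binary words.** Let $G$ be the graph on $V$ whose edges are the pairs lying in no $B_v$ and no $Z_i$. The degree of $x$ in $G$ is

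$$
n-1-(k-1)d(x)-z(x).
$$

This is at least $n-2w^2$, and it is divisible by $k$ by (3).

Apply (2) to $C_0$. Its uncovered pairs are the edges of $G$ and the holes. Each $Z_i$ contributes exactly 1, either to $L$ as a hole or to $\sum_c\binom{t_c}2$ as a word. So

$$
\binom n2+kn=|C_0|\binom w2+e(G)+ka+b .
$$

By (1), this says that $e(G)=(M-|C_0|)\binom w2$.

Theorem 2 therefore partitions the edges of $G$ into $M-|C_0|$ copies of $K_w$. Adding the indicator vectors of their vertex sets to $C_0$ gives a code of size $M$. Its only uncovered pairs are the holes. Holes occur only when $n\equiv1\pmod k$ and $b\ne0$, that is, when $n$ is exceptional.

## 5. The obstruction

Let $n\equiv1\pmod k$, and let $C$ be a balanced code of size $M$. It remains to show that $k\mid\ell$.

For a position $x$, put $\rho(x)=\sum_{c:\,c_x\ne0}t_c$. Counting the pairs through $x$ gives

$$
n-1=\sum_{c:\,c_x\ne0}(k-t_c),
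$$

so $k\mid\rho(x)$. At each of the $\sum_c t_c$ positions that carry a 2, $\rho$ is positive and hence at least $k$. Therefore

$$
k\sum_c t_c\;\le\;\sum_x\rho(x)\;=\;\sum_c t_c(w-t_c)\;=\;k\sum_c t_c-2\sum_c\binom{t_c}2 .
$$

Thus $\sum_c\binom{t_c}2=0$. Since also $L=0$, equations (1) and (2) give $\ell=kU$. This completes the proof of Theorem 1. ∎

## 6. A sharpening

This section is not needed for Theorem 1.

**Proposition 4.** *For all sufficiently large exceptional $n$, the least number of pairs left uncovered by an optimal code is one.*

*Proof.* By Section 5, at least one pair is uncovered. For the construction, note that $b\ge1$. In Step 1, let only $Z_1$ be a hole, and let $Z_2,\dots,Z_b$ be $(w-2)$-sets carrying words with two 2s. Only inequality (4) needs a new proof.

Outside $Z$, we have $d=k$ on $W$ and $d=0$ off $W$. Both points of $Z_1$ lie in $W$ and have $d=1$. Every other $Z_i$ has $k-1$ points, all with $d=k-2$, and $k-3$ of them lie in $W$. Hence

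$$
\sum_x d(x)-k|W|=(2-2k)+(b-1)\big[(k-1)(k-2)-k(k-3)\big]=2(b-k)<0 .
$$

The rest of Section 4 now gives an optimal code whose only uncovered pair is $Z_1$. ∎
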